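\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\z}{\hat z}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\h}{\mathcal{H}^1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Landau--de Gennes films in all thickness regimes]{Dimension reduction for the Landau--de Gennes model: all ratios of thickness to correlation length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider a Landau--de Gennes film whose thickness $h$ and nematic correlation length $\e$ both tend to zero. For equal elastic constants, we find the $\Gamma$--limit for every relative rate of $h$ and $\e$, every anchoring strength, and Dirichlet data with no symmetry. When $h/\e\to0$, we do the same for an arbitrary positive definite elastic energy. This extends a theorem of Novack, which covers $h=\e^2$, equal constants and special uniaxial data. The limit consists of a volume term and of line tensions on the phase boundaries and the edge of the film. We also show that the two extensions cannot be combined in general: if $h/\e$ stays away from zero and the constants are unequal, laterally modulated states can have less energy than every laterally uniform one.
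\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a nematic film of thickness $h$ over a bounded $C^2$ domain $\Om\subset\R^2$, when both $h$ and the nematic correlation length $\e$ are small. Put $\rho_\e=h/\e$. After the thickness is rescaled to one, the Landau--de Gennes energy is
\[
E_\e(Q)=\frac1\e\int_{\Om\times(0,1)}\Big(f_e\big(\e\nabla_xQ,\rho_\e^{-1}\pa_zQ\big)+f(Q)\Big)dx\,dz+\frac{\mu_\e}{\e}\int_{\Om\times\{0,1\}}f_s(Q)\,dx .
\]
Here $f_e$, $f$ and $f_s$ are the elastic, bulk and anchoring densities, and $\mu_\e\ge0$ is the anchoring strength. The tensor $Q$ is required to equal $g$ on $\pa\Om\times(0,1)$.

Novack \cite{N} found the $\Gamma$--limit under three restrictions. The scaling is $h=\e^2$, $\mu_\e=1$. The elastic constants are equal, that is, $f_e$ is the square of the Euclidean norm. Finally, $g$ is uniaxial and takes values in one orbit of the rotations about $\z=(0,0,1)$, so that the boundary layer can be built by rotating a single geodesic. Our aim is to determine how far these restrictions can be removed.

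Let $m_\e/\e$ be the least energy per unit area of a configuration that depends only on $z$, and set $F_\e=E_\e-m_\e|\Om|/\e$. In Section \ref{pre} we attach to the one--dimensional problem across the film a limiting potential $V$ with wells $P_1,\dots,P_n$, a volume density $U$, and a line tension $\sigma$. The wells are sets of profiles $z\mapsto Q(z)$. The limits \eqref{limits} that enter these definitions always exist along a subsequence.

\begin{theorem}\label{t1vague}
Let $h,\e\to0$, let $\mu_\e\ge0$ be arbitrary, and let $g$ be any Lipschitz datum satisfying \eqref{compat}. Assume that either
\begin{enumerate}[(a)]
\item the elastic constants are equal, or
\item $h/\e\to0$ and $f_e$ is any positive definite quadratic form.
\end{enumerate}
Then, along every sequence for which the limits \eqref{limits} exist, $F_\e$ $\Gamma$--converges in $L^1$ to
\begin{align}\label{F0}
F_0(Q)=\int_\Om U(Q(x,\cdot))\,dx&+\sum_{i<j}\int_{\pa^*A_i\cap\pa^*A_j\cap\Om}\sigma(P_j,P_i,\nu)\,d\h\\
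&+\sum_i\int_{\pa^*A_i\cap\pa\Om}\sigma(g(x,\cdot),P_i,\nu)\,d\h,\notag
\end{align}
where $A_i=\{x:Q(x,\cdot)\in P_i\}$ and $\nu$ is the normal to $\pa^*A_i$.
\end{theorem}

In case (a), $\sigma$ is twice the distance in the degenerate metric with conformal factor $\sqrt V$. For a fixed anchoring strength, the following regimes appear.
\begin{itemize}
\item If $h\ll\e^{3/2}$, then $U=0$ on the wells and $F_0$ is the functional of \cite{N}, now for general $g$.
\item If $h\sim\e^{3/2}$, an explicit volume term appears; see the appendix.
\item If $h\sim\e$, the wells consist of profiles that may depend on $z$, and $\sigma$ is a geodesic distance in $L^2(0,1)$.
\item If $h\gg\e$, the tension depends on $f$ alone, and the anchoring acts only through $U$.
\end{itemize}
In case (b), $\sigma$ is given by a planar cell problem whose elastic density depends on $\lim\mu_\e h^2/\e^2$. No smoothness or nondegeneracy of the wells is assumed in either case.

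For a fixed potential and an isotropic gradient term, $\Gamma$--convergence is due to Baldo \cite{Ba} for finitely many point wells and to Ambrosio \cite{Am} for general wells. Dirichlet conditions were treated in \cite{ORS} for scalar problems and in \cite{CG} for vector problems with point wells. The energy of minimizers with two manifold wells is analyzed in \cite{LPW}. Cell formulas for anisotropic gradient terms go back to \cite{BF,FP}, again for point wells. For the Landau--de Gennes energy with unequal constants, Lin, Wang and Zhang \cite{LWZ} recently obtained the asymptotics of the minimal isotropic--nematic energy in three dimensions when $L_2<0$, by means of a div--curl identity. Part (b) is planar and gives a less explicit tension, but it is a full $\Gamma$--convergence result with no sign condition.

Thin nematic films at fixed correlation length are studied in \cite{GMS1,GMS2,Ch}, and the relaxation of $f_e$ over the vertical derivative appears in \cite{GMS2}. The three regimes $h\ll\e$, $h\sim\e$, $h\gg\e$ occur in \cite{GM} for a two--gradient model of solids. Degenerate metrics on function spaces are used in \cite{MS} to construct heteroclinics.

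The main difficulty is that $m_\e$ is known only implicitly, while any error in it is multiplied by $1/\e$. We therefore prove a lower bound which still holds after the energy density is set to zero wherever it is small. The tool is Lemma \ref{pin}, which pins a map to one point of each well outside a small set, at negligible cost. Its proof uses grids and homogeneous extensions in the manner of Luckhaus \cite{Lu}. We combine it with the blow--up method of \cite{FM} and De Giorgi's slicing argument. In case (b), the terms coupling $\nabla_xQ$ and $\pa_zQ$ are controlled using the reflection $z\mapsto1-z$.

It is natural to ask whether Theorem \ref{t1vague} holds with neither (a) nor (b). It does not.

\begin{theorem}\label{t2vague}
For every $\rho\in(0,\infty]$ there are Landau--de Gennes constants, with $f_e=|\nabla Q|^2+L_2|\dv Q|^2$ and $L_2>0$, such that $\inf F_\e\to-\infty$ when $h/\e\to\rho$. If $\rho<\infty$, the $\Gamma$--limit of $F_\e-\inf F_\e$ in $L^1$ is identically $+\infty$.
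\end{theorem}

We do not describe the modulated ground states behind this result, nor do we determine exactly which unequal constants produce them.

Section \ref{pre} contains the definitions and the properties of the one--dimensional problem. Section \ref{planar} gives the planar lower bound. Theorems \ref{t1vague} and \ref{t2vague} are restated precisely and proved in Sections \ref{gproof} and \ref{mod}. In the appendix we compute $U$ for $h=O(\e^{3/2})$.

\section{Notation and Preliminaries}\label{pre}

Let $\s$ be the space of symmetric traceless $3\times3$ matrices. We take
\begin{align*}
f(Q)&=c_0+c_2\tr Q^2+c_3\tr Q^3+c_4(\tr Q^2)^2,&&c_4>0,\quad\min f=0,\\
f_s(Q)&=\gamma|(\I-\z\otimes\z)Q\z|^2+\alpha(Q\z\cdot\z-\beta)^2,&&\alpha,\gamma\ge0 .
\end{align*}
Write $f_s^0$ for the quadratic part of $f_s$, and $\M$ for the affine space $\{f_s=0\}$. The elastic density $f_e(G,\xi)$ is a positive definite quadratic form in $(G,\xi)\in\s^2\times\s$. We set $F_\e=+\infty$ outside the class $\mathcal A_g$ of maps in $H^1(\Om\times(0,1);\s)$ with lateral trace $g$.

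Let $H=L^2((0,1);\s)$, with norm $\|\cdot\|$. We identify $\s$ with the constants in $H$ and regard $Q$ as a map from $\Om$ to $H$. A prime denotes $\pa_z$, and $\nabla$ denotes the planar gradient. For $u\in H^1(0,1)$ put
\begin{equation}\label{Ve}
V_\e(u)=\int_0^1\big(f_e(0,u'/\rho_\e)+f(u)\big)dz+\mu_\e\big(f_s(u(0))+f_s(u(1))\big)-m_\e,
\end{equation}
and put $V_\e=\infty$ elsewhere in $H$. By the choice of $m_\e$, $\min V_\e=0$. Testing with a constant in $\M$ shows that $0\le m_\e\le C$. Hence $V_\e(u)\ge c\int_0^1|u|^4-C$.

We work along a sequence $\e\to0$ with $h\to0$ for which
\begin{equation}\label{limits}
\rho_\e\to\rho,\quad\mu_\e\to\mu,\quad\mu_\e\rho_\e^2\to\kappa\ \text{ in }[0,\infty],\qquad V_\e/\e\xrightarrow{\ \Gamma\ }U\ \text{ in }H.
\end{equation}
Every sequence has such a subsequence, by the compactness of $\Gamma$--convergence on separable metric spaces \cite{DM}. The Lipschitz map $g:\pa\Om\times[0,1]\to\s$ is subject only to the compatibility conditions
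\begin{equation}\label{compat}
\pa_zg=0\ \text{ if }\rho=0,\qquad f_s(g)=0\text{ on }\pa\Om\times\{0,1\}\ \text{ if }\mu=\infty .
\end{equation}
They ensure that $V_\e(g(x))$ is bounded uniformly in $x$ and $\e$.

We now define $V:H\to[0,\infty]$, with the convention $\infty\cdot0=0$. The constant $m$ is chosen so that $\min V=0$.
\begin{itemize}
\item If $\rho=0$, then $V(q)=f(q)+2\mu f_s(q)-m$ for $q\in\s$, and $V=\infty$ on nonconstant profiles.
\item If $0<\rho<\infty$, then $V$ is given by \eqref{Ve} with $\rho,\mu,m$ in place of $\rho_\e,\mu_\e,m_\e$.
\item If $\rho=\infty$, then $V(u)=\int_0^1f(u)\,dz$.
\end{itemize}
For $\rho<\infty$, the wells $P_i$ are the components of $P=\{V=0\}$. For $\rho=\infty$, they are the sets $P_i=L^2((0,1);Z_i)$, where the $Z_i$ are the components of $Z=\{f=0\}$.

Fix $K_0\ge1$ such that $f+K_0|\cdot|^2$ is convex. Then
\begin{equation}\label{semi}
V_\e+K_0\|\cdot\|^2\ \text{ and }\ V+K_0\|\cdot\|^2\ \text{ are convex on }H.
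\end{equation}
In particular, a bound for $V_\e$ or $V$ on a set gives a bound on its convex hull.

\begin{lemma}\label{oneD}
\begin{enumerate}[(i)]
\item $V_\e$ $\Gamma$--converges to $V$ in $H$. If $\rho<\infty$, then $m_\e\to m$ and sequences with bounded $V_\e$ are precompact. If $\rho=\infty$, then $\rho_\e m_\e$ is bounded.
\item The set $Z$, and the set $P$ when $\rho<\infty$, are compact and have finitely many components. Any two points of a component are joined within it by a curve of length at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\rho<\infty$, a bound on $V_\e$ gives a bound in $H^1(0,1)$, and forces $u'\to0$ when $\rho=0$. The compact embedding into $C[0,1]$ gives the lower bound for $V_\e+m_\e$, and constant sequences are recovery sequences. Convergence of the minima follows.

If $\rho=\infty$, take a profile equal to a point of $Z$ except in two layers of width $1/\rho_\e$, in which it is affine and ends in $\M$. This gives $m_\e\le C/\rho_\e$. The lower bound is Fatou's lemma. The upper bound follows from the density in $L^4$ of smooth profiles with end values in $\M$.

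(ii) A compact semianalytic subset of $\R^k$ has finitely many components, and two points of a component are joined in it by a curve of bounded length \cite[\S2 and Theorem 6.10]{BM}. This covers $Z$, and $P$ when $\rho=0$.

If $0<\rho<\infty$, the elements of $P$ solve a second order system with polynomial right side, and they form a compact subset of $C^1[0,1]$. The solution depends analytically on $(u(0),u'(0))$, in the open set of data for which it exists on $[0,1]$. Thus the data of the elements of $P$ form a compact analytic set. It is defined by the equation that the energy equal $m$, together with $u(0),u(1)\in\M$ if $\mu=\infty$. The solution map is a Lipschitz homeomorphism from this set onto $P$.
\end{proof}

From now until Section \ref{mod} we assume (a) or (b). The planar elastic density is
\[
a(G)=\|G\|^2\ \text{ if }\rho>0,\qquad a(G)=\min_{\xi\in\s}\Big(f_e(G,\xi)+\frac\kappa2f_s^0(\xi)\Big)\ \text{ if }\rho=0 .
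\]
It is a positive definite quadratic form. Given $\nu\in\mathbb S^1$, use the coordinates $y_1=y\cdot\nu^\perp$, $y_2=y\cdot\nu$. For $q,p$ with $V(q),V(p)<\infty$, define
\begin{equation}\label{cell}
\sigma(q,p,\nu)=\inf\frac1L\int_0^L\!\!\int_0^T\big(a(\nabla u)+V(u)\big)\,dy_2\,dy_1 .
\end{equation}
The infimum is over $L,T>0$ and over $H$--valued $H^1$ maps $u$ that are $L$--periodic in $y_1$, equal $q$ at $y_2=0$, and equal $p$ at $y_2=T$. We write $d_{\sqrt V}(q,p)$ for the infimum of $\int\sqrt V\,ds$ over rectifiable curves from $q$ to $p$.

\begin{lemma}\label{sig}
\begin{enumerate}[(i)]
\item On sets where $V(q)$ and $V(p)$ are bounded, $\sigma$ is bounded and Lipschitz. It is even in $\nu$ and symmetric in $q,p$.
\item $\sigma(q,p,\nu)$ does not change when $p$ moves in a well $P_i$; we denote this value by $\sigma(q,P_i,\nu)$. It vanishes if $q\in P_i$.
\item For equal constants, $\sigma=2d_{\sqrt V}$. If $\rho=\infty$, then
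\[
\sigma(q,P_i,\nu)=2\int_0^1d_{\sqrt f}(q(z),Z_i)\,dz .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A one--dimensional path can be stacked on either side of a competitor. By \eqref{semi}, the segment from $q$ to $\tilde q$, run at unit speed, costs at most $C\|q-\tilde q\|$. Rotating a competitor from $\nu$ to $\tilde\nu$ changes its energy by a factor at most $1+C|\nu-\tilde\nu|$. The substitution $y\mapsto-y$ gives the symmetries. This proves (i).

A curve of length $l$ in a well, run in time $T$, costs $Cl^2/T$. This proves (ii) for $\rho<\infty$.

For equal constants, slicing in $y_1$ reduces \eqref{cell} to paths. The identity $\sigma=2d_{\sqrt V}$ then follows from Young's inequality and the reparametrization $dy_2=ds/\sqrt{V+\delta}$, with $\delta\to0$. If $\rho=\infty$, slicing in $z$ gives ``$\ge$'' in the last formula for every $p\in P_i$. When $q$ and $p$ are step functions, we obtain ``$\le$'' by using a nearly optimal path on each step. The general case follows by approximation in $L^4$ and (i). This also proves (ii) for $\rho=\infty$.
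\end{proof}

We define $F_0(Q)$ by \eqref{F0} if the sets $A_i$ have finite perimeter and partition $\Om$. Otherwise $F_0(Q)=\infty$.

Finally, we need Moreau envelopes. For $K\ge2K_0$ let
\[
V^K(u)=\min_{v\in H}\big(V(v)+K\|v-u\|^2\big),
\]
and define $V_\e^K$ in the same way. By \eqref{semi} the minimizers are unique. We call them $\Pi u$ and $\Pi_\e u$. Put
\[
R_\e(r)=\int_0^1f_e(0,r'/\rho_\e)\,dz+\mu_\e\big(f_s^0(r(0))+f_s^0(r(1))\big).
\]

\begin{lemma}\label{prox}
For $u,\tilde u\in H$ and $w\in H^1(0,1)$,
\begin{gather}
V_\e(w)+K\|w-u\|^2\ge V_\e^K(u)+R_\e(w-\Pi_\e u)+(K-K_0)\|w-\Pi_\e u\|^2,\label{p1}\\
\|\Pi_\e u-\Pi_\e\tilde u\|\le\frac K{K-K_0}\|u-\tilde u\|,\qquad R_\e(\Pi_\e u-\Pi_\e\tilde u)\le2K\|u-\tilde u\|^2.\label{p2}
\end{gather}
The map $\Pi$ is also Lipschitz. If $\rho<\infty$ and $\eta>0$, then for small $\e$
\begin{equation}\label{p3}
V^K\le V_\e+\eta\quad\text{on }H.
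\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{p1} is a convex function of $w$ plus the quadratic form $R_\e(w)+(K-K_0)\|w\|^2$, and it is least at $\Pi_\e u$. This gives \eqref{p1}. Add \eqref{p1} for the pairs $(u,\Pi_\e\tilde u)$ and $(\tilde u,\Pi_\e u)$. With $r=\Pi_\e u-\Pi_\e\tilde u$, we get
\[
R_\e(r)+(K-K_0)\|r\|^2\le K\langle r,u-\tilde u\rangle,
\]
which implies \eqref{p2}. The same argument, without $R_\e$, applies to $\Pi$.

Suppose \eqref{p3} fails at a sequence $u_\e$. Since $V^K$ grows quadratically and $V_\e\ge c\|\cdot\|^4-C$, the values $V_\e(u_\e)$ are bounded. A subsequence converges to some $u$ with $V(u)<\infty$. As $V^K$ is continuous, $V^K(u)\ge V(u)+\eta$, which is impossible.
\end{proof}

\section{A Lower Bound for Planar Energies}\label{planar}

In this section $\rho<\infty$. We put $X=\s$ if $\rho=0$ and $X=H$ otherwise. Let $\sigma^K$ be given by \eqref{cell} with $V^K$ in place of $V$, for $X$--valued maps.

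\begin{lemma}\label{sigK}
As $K\to\infty$, we have $\sigma(q,p,\nu)\le\sigma^K(q,p,\nu)+o(1)$, uniformly for $p\in P$, $\nu\in\mathbb S^1$ and bounded $V(q)$.
\end{lemma}
\begin{proof}
Let $u$ be a competitor for $\sigma^K$, extended by $q$ below and $p$ above. Let $w=\Pi u$, and let $\hat w=w*\phi_\delta$, where $\phi_\delta$ is a mollifier of radius $\delta<1$. Then $\hat w=\Pi q$ for $y_2\le-\delta$ and $\hat w=p$ for $y_2\ge T+\delta$.

We have $\nabla\hat w=\nabla u*\phi_\delta+(w-u)*\nabla\phi_\delta$. By \eqref{semi} and Jensen's inequality,
\[
V(\hat w(y))\le\int\phi_\delta(y-x)\big(V(w(x))+K_0\|w(x)-u(y)\|^2\big)\,dx .
\]
Hence the energy of $\hat w$ per period, over $-\delta<y_2<T+\delta$, is at most
\[
\int_0^L\!\!\int_{-2\delta}^{T+2\delta}\Big((1+C\delta)\,a(\nabla u)+V(w)+C\delta^{-3}\|w-u\|^2\Big).
\]
If $K\ge C\delta^{-3}$, the last two terms add up to at most $V^K(u)$. Thus
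\[
\sigma(\Pi q,p,\nu)\le(1+C\delta)\,\sigma^K(q,p,\nu)+2\delta V(q).
\]
Since $\sigma^K\le\sigma\le C$ and $V(\Pi q)+K\|\Pi q-q\|^2\le V(q)$, Lemma \ref{sig}(i) finishes the proof.
\end{proof}

Now fix $K$ and let $N=\sqrt{V^K}$ on $X$. This function is an infimum of $\sqrt K$--Lipschitz functions, so it is Lipschitz. It vanishes on $P$ and satisfies $\|u\|\le C(1+N(u))$. Since $V$ has compact sublevel sets, $N$ is bounded away from zero outside every neighborhood of $P$. For a map $u$, put
\[
e(u)=a(\nabla u)+N(u)^2,\qquad e_\eta(u)=(e(u)-\eta)_+ .
\]
Fix points $p_i\in P_i$, and let $b_1,\dots,b_n$ be the standard basis of $\R^n$. Choose $r_0>0$ and a bounded Lipschitz map $\psi:X\to\R^n$ equal to $b_i$ on the closed $r_0$--neighborhood of $P_i$. For $r\le r_0$ and $\eta$ small in terms of $r$,
\begin{equation}\label{psi}
|\nabla\psi(u)|\le Ce_\eta(u),\qquad\mathbf 1_{\{\dist(u,P)>r\}}\le C_r\,e_\eta(u)\quad\text{a.e.},
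\end{equation}
with $C$ independent of $r$ and $\eta$. Indeed, $\nabla\psi(u)=0$ a.e.\ on $\{\dist(u,P)\le r_0\}$, and $e_\eta\ge e/2$ wherever $N(u)^2\ge2\eta$.

\begin{lemma}\label{pin}
Given $M,\theta>0$, there are $\eta,C_*>0$ with the following property. Let $S$ be a square of side $L\ge C_*$, and let $u\in H^1(S;X)$ satisfy $\int_Se_\eta(u)\le ML$. Then there is $\tilde u\in H^1(S;X)$ with $\tilde u=u$ on $\pa S$ and
\[
\int_Se(\tilde u)\le\int_Se_\eta(u)+\theta L .
\]
Moreover, at each point outside a set of area $C_*L$, we have $\tilde u=p_i$ and $\psi(u)=b_i$ for some $i$.
\end{lemma}

\begin{proof}
We choose $\ell$ large, then $R_0\ge\ell^2$ large, then $\eta\le\ell^{-3}$ small. The constants $C$ do not depend on these choices or on $L$.

\emph{Step 1. Labels.} Divide $S$ into closed squares, called blocks, of side $R\in[R_0,2R_0]$. A block $B$ is \emph{active} if it touches $\pa S$, or if
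\[
E_B:=\int_{3B}e_\eta(u)>R/\sqrt\ell .
\]
There are at most $C\sqrt\ell\,L/R$ active blocks.

Let $B$ be inactive. By \eqref{psi} and the Sobolev--Poincar\'e inequality, $\psi(u)$ is within $CE_B$ of a constant in $L^2(3B)$. At most one $b_i$ is within $1/2$ of that constant. Using \eqref{psi} with $r=1/\ell$, we find a label $i(B)$ such that
\[
\big|\{x\in3B:\dist(u,P_{i(B)})>1/\ell\}\big|\le CE_B^2+C_\ell E_B\le\frac{CRE_B}{\sqrt\ell}\le\frac{CR^2}\ell,
\]
provided $R_0\ge\sqrt\ell\,C_\ell$. For large $\ell$, inactive blocks that touch therefore have the same label. Let $\Sigma$ be the set of points of inactive blocks $B$ at which $\dist(u,P_{i(B)})>1/\ell$. Summing over $B$ gives $|\Sigma|\le CRL/\sqrt\ell$.

\emph{Step 2. A good layer and a good grid.} Let $d$ be the distance to the active blocks in the maximum norm. For $0<t<R$ let $\mathcal L_t=\{x\in S:t<d\le t+2\ell\}$. Each active block contributes at most $C\ell R$ to the area of $\mathcal L_t$, so $|\mathcal L_t|\le C\ell^{3/2}L$. Averaging in $t$, we can arrange that
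\[
\int_{\mathcal L_t}e(u)\le\frac{C\ell L}R+\eta|\mathcal L_t|\le\frac{CL}\ell,\qquad|\Sigma\cap\mathcal L_t|\le C\sqrt\ell\,L .
\]
Next take a grid of closed square cells of side $\ell$. Averaging over its translations, we can arrange that $u$ restricts to an $H^1$ map on the grid lines, and that
\begin{equation}\label{grid}
\int_{\text{lines}\,\cap\,\mathcal L_t}e(u)\,d\h\le\frac{CL}{\ell^2},\qquad\sum_{\text{vertices }y\in\mathcal L_t}\big(N(u(y))^2+\mathbf 1_\Sigma(y)\big)\le\frac{CL}{\ell^{3/2}} .
\end{equation}

Among the cells meeting $S$, let $O$ be the union of those that meet $\{d\le t\}$. Then $O\supset\pa S$ and $|O|\le C\sqrt\ell\,RL$. Each remaining cell lies in inactive blocks, and so carries a label. Remaining cells that touch have the same label. Those that touch $O$ are called \emph{border cells}. They lie in $\mathcal L_t$, so there are at most $CL/\sqrt\ell$ of them.

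\emph{Step 3. The map off the border cells.} Put $\tilde u=u$ on $O\cap S$. On each remaining cell that is not a border cell, put $\tilde u=p_i$, where $i$ is its label.

Consider an edge, not contained in $O$, of a border cell with label $i$. On each half of this edge, put $\tilde u=p_i$ if the vertex $y$ of that half is not in $O$. If $y\in O$, join $u(y)$ to $p_i$ as follows.
\begin{itemize}
\item If $y\notin\Sigma$, move in unit time to the nearest point of $P_i$. Then move to $p_i$ within $P_i$ at constant speed. By Lemma \ref{oneD}(ii), this costs at most $C/\ell$.
\item If $y\in\Sigma$, move straight to $p_i$ in unit time and stay there. This costs at most $C(1+N(u(y))^2)$.
\end{itemize}
For a border cell $D$ let $I_D=\int_{\pa D}(\|\pa_\tau\tilde u\|^2+N(\tilde u)^2)\,d\h$. By \eqref{grid},
\[
\sum_DI_D\le CL\ell^{-3/2}.
\]

\emph{Step 4. The border cells.} Extend $\tilde u$ into $D$ so that it is homogeneous of degree zero outside the concentric unit square, and homogeneous of degree one inside that square. Integration over concentric squares, together with $\|u\|\le C(1+N(u))$, gives
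\[
\int_De(\tilde u)\le C\ell\log\ell\;I_D+C .
\]
The border cells thus cost at most $CL\log\ell/\sqrt\ell$ in total, which is less than $\theta L/2$ for large $\ell$. On $O$ we have $e(u)\le e_\eta(u)+\eta$, and $\eta|O|\le\theta L/2$ for small $\eta$. The other cells cost nothing. The last assertion holds outside $O\cup\mathcal L_t\cup\Sigma$.
\end{proof}

For a partition $\{A_i\}$ of finite perimeter, let $J=\bigcup_i\pa^*A_i$; this includes $\pa\Om$ up to a null set. Let $\sigma_g:J\to[0,\infty)$ be the density of the last two terms of \eqref{F0}.

\begin{prop}\label{low}
Given $M_0,\theta>0$, for every sufficiently large $K$ there is $\eta>0$ with the following property. Let $g:\pa\Om\to X$ be Lipschitz with $V(g)\le M_0$. Let $Y_\e\in H^1(\Om;X)$ have trace $g$. Suppose that $\psi(Y_\e)\to\sum_ib_i\mathbf 1_{A_i}$ in $L^1$, where $\{A_i\}$ is a partition of finite perimeter. Then for every positive $\varphi\in C(\overline\Om)$,
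\[
\liminf_{\e\to0}\frac1\e\int_\Om\varphi\,\big(a(\e\nabla Y_\e)+V^K(Y_\e)-\eta\big)_+dx\ge\int_J\varphi\,(\sigma_g-\theta)\,d\h .
\]
\end{prop}

\begin{proof}
It suffices to prove this with $C\theta$ in place of $\theta$, where $C$ depends only on $M_0$, $V$ and $a$. Take $K$ so large that the error in Lemma \ref{sigK} is below $\theta$. Let $M-1$ be an upper bound for $\sigma_g$ that depends only on $M_0$. Let $2\eta$ be the threshold given by Lemma \ref{pin}.

We may assume that the lower limit is a finite limit, and that the energy densities converge weakly$^*$ to a measure $\lambda$ on $\overline\Om$. Let $\delta$ be the density of $\lambda$ with respect to $\h|_J$. We must show that $\delta\ge\sigma_g-C\theta$ a.e.

At almost every $x_0\in J$, the blow--ups of $\lambda$ converge to $\delta(x_0)\h$ on the tangent line. At such points the blow--ups of the partition converge to a half--plane of one phase $i$, with inner normal $\nu$. If $x_0\in\Om$, the opposite half--plane has a phase $j$. Fix such a point, with $\delta(x_0)\le M-1$.

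If $x_0\in\Om$, take squares of side $r_k\to0$ centered at $x_0$ and oriented by $\nu$, and put $q=p_j$. If $x_0\in\pa\Om$, take the squares $(-r_k/2,r_k/2)\times(0,r_k)$ in the coordinates given by arclength and distance to $\pa\Om$, and put $q=g(x_0)$. The differential of these coordinates tends to a rotation as $r_k\to0$.

Choose $\e_k\ll r_k$ by a diagonal argument and magnify by $1/\e_k$. We obtain maps $u_k$ on squares $S_k$ of side $L_k=r_k/\e_k\to\infty$, with
\[
\int_{S_k}e_{2\eta}(u_k)\le(\delta(x_0)+o(1))L_k .
\]
The factor $2$ absorbs the change of coordinates. Let $u^0(y_2)$ equal $q$ for $y_2\le0$, equal $p_i$ for $y_2\ge1$, and be affine in between. Then $\int_{S_k}|\psi(u_k)-\psi(u^0)|=o(L_k^2)$. Apply Lemma \ref{pin}. Since $\|\tilde u_k\|\le C(1+N(\tilde u_k))$ on the exceptional set,
\[
\int_{S_k}e(\tilde u_k)\le(\delta(x_0)+\theta+o(1))L_k,\qquad\int_{S_k}\|\tilde u_k-u^0\|^2=o(L_k^2).
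\]

There are about $\theta L_k/2$ disjoint square frames of unit width, centered at the origin, with side between $(1-\theta)L_k$ and $L_k$. On one of them, intersected with $S_k$, the integral of $e(\tilde u_k)+e(u^0)+\|\tilde u_k-u^0\|^2$ is $o(L_k)$. Use $\tilde u_k$ inside this frame and $u^0$ outside it, and interpolate linearly across it. Since $N$ is Lipschitz, the frame costs $o(L_k)$. The outer region costs at most $C\theta L_k$.

If $x_0\in\pa\Om$, the bottom trace of the new map has bounded derivative and is within $Cr_k$ of $q$. We join it linearly to $q$ in an added strip of height $r_k$, at a cost $O(r_kL_k)$.

In both cases the result equals $u^0$ on the lateral sides, so it is a periodic competitor. Hence $\sigma^K(q,p_i,\nu)\le\delta(x_0)+C\theta$, and Lemma \ref{sigK} completes the proof.
\end{proof}

\section{Proof of $\Gamma$--convergence}\label{gproof}

The precise form of Theorem \ref{t1vague} is the following.

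\begin{theorem}\label{t1}
Assume \eqref{limits}, \eqref{compat}, and either (a) or (b).
\begin{enumerate}
\item If $F_\e(Q_\e)\le C$, there are a subsequence and a partition $\{A_i\}$ of finite perimeter such that $\sum_i\int_{A_i}\dist_H(Q_\e(x),P_i)^2dx\to0$.
\item If $Q_\e\to Q$ in $L^1(\Om\times(0,1);\s)$, then $\liminf F_\e(Q_\e)\ge F_0(Q)$.
\item For every $Q\in L^1$ there are $Q_\e\to Q$ in $L^1$ with $F_\e(Q_\e)\to F_0(Q)$.
\item If $\rho<\infty$, then $\inf F_\e\to\min F_0$. For a sequence of minimizers, the partition in (1) is that of a minimizer of $F_0$.
\end{enumerate}
\end{theorem}

We first bound $F_\e$ from below by planar energies. Let $\overline Q$ denote the average of $Q$ in $z$.

\begin{lemma}\label{red}
Let $\rho<\infty$, $K\ge2K_0$, $\theta\in(0,1/2)$ and $\eta>0$. For small $\e$ and every $Q\in\mathcal A_g$, there are $D:\Om\to[0,\infty)$ and $v:\Om\to H$ such that
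\begin{gather}
\int_\Om D\le\e F_\e(Q),\qquad V_\e(v)+\|v-Q\|^2\le D,\label{D1}\\
D\ge(1-\theta)\big(a(\e\nabla Y)+V^K(Y)-\eta\big)_+ .\label{D2}
\end{gather}
Here $Y=Q$ if $\rho>0$, and $Y=\overline Q$ if $\rho=0$.
\end{lemma}

\begin{proof}
If $\rho>0$, take $v=Q$ and $D=\|\e\nabla Q\|^2+V_\e(Q)$, and use \eqref{p3}.

Let $\rho=0$. Split $Q=Q^e+Q^o$ into its even and odd parts about $z=1/2$. Let $v=\Pi_\e Q^e$, computed with the parameter $2K$, and let $r=Q-v$. Since $V_\e$ is invariant under $z\mapsto1-z$, uniqueness shows that $v$ is even. Hence $Q^o$ is the odd part of $r$, and $\|Q^o\|\le\|r'\|$. Set
\[
\mathcal B=\int_0^1f_e(\e\nabla Q,r'/\rho_\e)\,dz+\mu_\e\big(f_s^0(r(0))+f_s^0(r(1))\big).
\]
Then $\|\e\nabla Q\|^2\le C\mathcal B$ and $\|Q^o\|^2\le C\rho_\e^2\mathcal B$.

Write $f_e(G,\xi)=f_e(G,0)+2B(G,\xi)+f_e(0,\xi)$, with $B$ bilinear. Apply \eqref{p1} with $u=Q^e$ and $w=Q$. This gives
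\[
\e F_\e(Q)\ge\int_\Om\Big(V_\e(v)+2K\|v-Q^e\|^2-2K\|Q^o\|^2+\mathcal B+2\int_0^1B(\e\nabla Q,v'/\rho_\e)\,dz\Big)dx .
\]
Since $v'$ is odd, we may replace $Q$ by $Q^o$ in the last term. By \eqref{p2}, the map $v'/\rho_\e$ belongs to $H^1(\Om;H)$, and its gradient is bounded by $C_K\|\nabla Q\|$. Also $Q^o=0$ on $\pa\Om$, because $g$ does not depend on $z$. Integrating by parts in $x$, we see that the last term is at most
\[
C_K\int_\Om\|Q^o\|\,\|\e\nabla Q\|\le C_K\rho_\e\int_\Om\mathcal B
\]
in absolute value. Thus \eqref{D1} holds for small $\e$ with
\[
D=V_\e(v)+2K\|v-Q^e\|^2+(1-C_K\rho_\e)\mathcal B .
\]

It remains to prove \eqref{D2}. With $\xi=(r(1)-r(0))/\rho_\e$, Jensen's inequality gives
\[
\mathcal B\ge f_e(\e\nabla\overline Q,\xi)+\tfrac12\mu_\e\rho_\e^2f_s^0(\xi)\ge(1-o(1))\,a(\e\nabla\overline Q).
\]
By \eqref{p3}, for small $\e$,
\begin{align*}
V_\e(v)+2K\|v-Q^e\|^2&\ge\min_{q\in\s}\big(V(q)+2K\|q-v\|^2+2K\|v-Q^e\|^2\big)-\eta/2\\
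&\ge V^K(\overline Q)-\eta/2 .
\end{align*}
Since $D\ge0$, \eqref{D2} follows.
\end{proof}

For thick films we must instead discard the anchoring layers.

\begin{lemma}\label{thick}
Let $\rho=\infty$, $\theta\in(0,1/2)$, $\eta>0$ and $I=[\theta,1-\theta]$. For small $\e$, every $u\in H^1(0,1)$ with $\max_If(u)>\eta$ satisfies
\[
\int_I\big(\rho_\e^{-2}|u'|^2+f(u)\big)\,dz\le(1+\theta)V_\e(u).
\]
\end{lemma}

\begin{proof}
Let $T$ be $\rho_\e$ times the left side. Either $f(u)>\eta/2$ throughout $I$, or $u$ travels from $\{f\ge\eta\}$ to $\{f\le\eta/2\}$. In both cases $T\ge c(\eta)>0$ for small $\e$.

By Lemma \ref{oneD}(i), $T\le\rho_\e V_\e(u)+C_0$. So we may assume that $\rho_\e V_\e(u)\le C_0/\theta$. Then there are $z_1\in(0,\theta)$ and $z_2\in(1-\theta,1)$ with $f(u(z_k))\le C_\theta/\rho_\e$. Let $T_1$ and $T_2$ be $\rho_\e$ times the energies of $u$ on $(0,z_1)$ and on $(z_2,1)$, including the anchoring terms. Say $T_1\le T_2$.

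Build a competitor as follows. Keep $u$ on $(0,z_1)$, join it linearly to the nearest point of $Z$ over a length $1/\rho_\e$, stay at that point until $z=1/2$, and reflect. This gives $\rho_\e m_\e\le2T_1+o(1)$, uniformly in $u$. Therefore
\[
\rho_\e V_\e(u)\ge T+T_1+T_2-\rho_\e m_\e\ge T-o(1)\ge T/(1+\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of compactness and lower semicontinuity]
Let $F_\e(Q_\e)\le C$. If $\rho<\infty$, let $D_\e,v_\e,Y_\e$ be given by Lemma \ref{red}. If $\rho=\infty$, put $v_\e=Q_\e$ and $D_\e=\|\e\nabla Q_\e\|^2+V_\e(Q_\e)$. In all cases \eqref{D1} holds. Thus $v_\e$ is bounded in $L^4$, and $v_\e-Q_\e\to0$ in $L^2$.

\emph{Step 1. Compactness.} Suppose $\rho<\infty$. Since $\int V_\e(v_\e)\to0$, Lemma \ref{oneD}(i) and the $L^4$ bound show that $\dist_H(v_\e,P)\to0$ in $L^2(\Om)$. The same then holds for $Q_\e$ and $Y_\e$, and $Y_\e-Q_\e\to0$ in $L^2$. By \eqref{psi} and \eqref{D2}, $\psi(Y_\e)$ is bounded in $BV(\Om)$. A subsequence converges in $L^1$ to $\sum b_i\mathbf 1_{A_i}$, and (1) follows.

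Suppose $\rho=\infty$. We use Section \ref{planar} for the data $X=\s$, $V=f$, $a=|\cdot|^2$, which correspond to $\rho=\mu=0$ and have the wells $Z_i$. Since $m_\e\to0$, we have $\int f(Q_\e)\to0$. The map $\psi$ is locally constant on $\{f\le\eta\}$ for small $\eta$. So Young's inequality and Lemma \ref{thick} give
\[
\int_{\Om\times I}|\nabla\psi(Q_\e)|\le\frac C\e\int_\Om D_\e\le C,\qquad\int_{\Om\times I}|\pa_z\psi(Q_\e)|\le C\rho_\e\int_\Om D_\e\le Ch .
\]
Let $\theta\to0$ along a diagonal sequence. Since $h\to0$, a subsequence of $\psi(Q_\e)$ converges in $L^1(\Om\times(0,1))$ to $\sum b_i\mathbf 1_{A_i}(x)$, which is independent of $z$ and belongs to $BV(\Om)$. This proves (1).

\emph{Step 2. The line terms.} Now assume also that $Q_\e\to Q$ in $L^1$ and that $F_\e(Q_\e)$ converges to its lower limit. Then $Q(x)\in P_i$ for a.e.\ $x\in A_i$. Fix $\theta$, and take $K$ and $\eta$ from Proposition \ref{low}. Along a subsequence, $\e^{-1}D_\e\,dx$ converges weakly$^*$ to a measure $\lambda$ on $\overline\Om$ with $\lambda(\overline\Om)\le\lim F_\e(Q_\e)$. We claim that
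\begin{equation}\label{line}
\lambda\ge(\sigma_g-C\theta)\,\h|_J .
\end{equation}
For $\rho<\infty$ this follows from \eqref{D2} and Proposition \ref{low}. For $\rho=\infty$, Lemma \ref{thick} and $f^K\le f$ give
\[
(1+\theta)D_\e\ge\int_I\big(|\e\nabla Q_\e|^2+f^K(Q_\e)-\eta\big)_+\,dz .
\]
Along a subsequence, $\psi(Q_\e(\cdot,z))$ converges in $L^1(\Om)$ for a.e.\ $z$. Apply Proposition \ref{low} on each such slice, with the datum $g(\cdot,z)$. Fatou's lemma and Lemma \ref{sig}(iii) then give \eqref{line}.

\emph{Step 3. The volume term.} By the $L^4$ bound, $v_\e\to Q$ in $L^2$. So along a subsequence $v_\e(x)\to Q(x)$ in $H$ for a.e.\ $x$. By \eqref{limits} and \eqref{D1},
\[
\liminf D_\e(x)/\e\ge U(Q(x))\quad\text{a.e.}
\]
Fatou's lemma gives $\lambda\ge U(Q)\,dx$. This measure and the one in \eqref{line} are mutually singular, so the two bounds add. Letting $\theta\to0$ proves (2).
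\end{proof}

For the upper bound, let
\[
\mathcal E_\e(u)=V_\e(u)+\int_0^1\big(f_e(\nabla u,u'/\rho_\e)-f_e(0,u'/\rho_\e)\big)\,dz
\]
be the density of $\e F_\e$ in the variable $y=x/\e$. Since $m_\e$ is bounded,
\begin{equation}\label{two}
c\big(\|\nabla u\|^2+V_\e(u)\big)-C\le\mathcal E_\e(u)\le C\big(1+\|\nabla u\|^2+V_\e(u)\big).
\end{equation}

\begin{lemma}\label{cellrec}
Let $q_\e\to q$ and $p_\e\to p$ in $H$, with $V_\e(q_\e)$ and $V_\e(p_\e)$ bounded. Given $\nu$ and $\theta>0$, there are $L,T$ and maps $u_\e$ as in \eqref{cell}, with boundary values $q_\e$ and $p_\e$, such that
\[
\limsup_{\e\to0}\frac1L\int_0^L\!\!\int_0^T\mathcal E_\e(u_\e)\le\sigma(q,p,\nu)+\theta .
\]
\end{lemma}

\begin{proof}
Let $u$ be nearly optimal in \eqref{cell}.

If $\rho>0$, take $u_\e=\Pi_\e u$ with $K$ large. By \eqref{p2},
\[
\mathcal E_\e(u_\e)\le\Big(\frac K{K-K_0}\Big)^2\|\nabla u\|^2+V_\e^K(u).
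\]
Lemma \ref{oneD}(i) gives $\limsup V_\e^K\le V$ pointwise, and $V_\e^K(u)\le C_K(1+\|u\|^2)$. So the energy of $u_\e$ is asymptotically at most $1+C/K$ times that of $u$. The bottom value satisfies $V_\e(\Pi_\e q)+K\|\Pi_\e q-q\|^2\le V(q)+o(1)$, and similarly at the top. Join these values to $q_\e$ and $p_\e$ linearly in strips of height $K^{-1/2}$. By \eqref{semi} and \eqref{two}, this costs $CK^{-1/2}$ per unit length.

If $\rho=0$, then $u$ takes values in $\s$, and in $\M$ if $\mu=\infty$. The optimal $\xi$ in the definition of $a(\nabla u)$ is linear in $\nabla u$. Approximate it in $L^2$ by a smooth periodic field $\xi$ that vanishes near $y_2=0$ and $y_2=T$, keeping $f_s^0(\xi)=0$ if $\kappa=\infty$. Put $u_\e=u+\rho_\e(z-\frac12)\xi$. Its anchoring energy equals $2\mu_\e f_s(u)+\frac12\mu_\e\rho_\e^2f_s^0(\xi)$. Since $u\in L^4$, it follows that
\[
\mathcal E_\e(u_\e)\to f_e(\nabla u,\xi)+\tfrac\kappa2f_s^0(\xi)+V(u)\quad\text{in }L^1.
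\]
Finally, join $q$ to $q_\e$ and $p$ to $p_\e$ linearly in strips of small fixed height $\delta$. This costs $C\delta+o(1)$ per unit length.
\end{proof}

\begin{proof}[Proof of the existence of a recovery sequence]
Let $F_0(Q)<\infty$. In view of (2), it suffices to bound the upper $\Gamma$--limit by $F_0$. That limit is lower semicontinuous in $L^1$, so we may replace $Q$ by maps that approximate it in $L^1$ and in energy.

\emph{Step 1. Reduction to polygons.} On each $A_i$, approximate the map $x\mapsto(Q(x),U(Q(x)))$ in $L^1(A_i;H\times\R)$ by simple functions with values in its range. Then approximate their level sets by finite unions of squares intersected with $A_i$. The new interfaces cost nothing, by Lemma \ref{sig}(ii). So we may assume that $Q=\sum_lq_l\mathbf 1_{E_l}$, where the sum is finite, each $q_l$ lies in a well, $U(q_l)<\infty$, and the $E_l$ have finite perimeter.

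We now use \cite[Lemma 3.1]{Ba} with equal weights; see also \cite[Lemma 2.1]{N}. It provides partitions by polygons, whose sides meet $\pa\Om$ in an $\h$--null set, which converge to $\{E_l\}$ in measure and in total interface length. The vectors of indicator functions therefore converge strictly in $BV(\Om)$. Their traces converge in $L^1(\pa\Om)$, and the interior terms of $F_0$ converge by Reshetnyak's continuity theorem \cite[Theorems 3.88 and 2.39]{AFP}. So we may assume that the $E_l$ are such polygons. Let $\Gamma$ be the union of $\pa\Om$ and their sides in $\Om$.

\emph{Step 2. A rough construction.} Choose $q_l^\e\to q_l$ with $V_\e(q_l^\e)/\e\to U(q_l)$. Mollify $\sum q_l^\e\mathbf 1_{E_l}$ at scale $\e$. Within distance $\e$ of $\pa\Om$, use instead the extension of $g$ that is constant along normals. Interpolate linearly between the two maps at distances between $\e$ and $2\e$.

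The resulting map $Q_\e^0$ belongs to $\mathcal A_g$, and it equals $q_l^\e$ on $E_l$ outside the $2\e$--neighborhood of $\Gamma$. In that neighborhood its energy density is at most $C/\e$, by \eqref{semi} and \eqref{two}.

\emph{Step 3. Optimal layers.} Fix $\theta>0$. Choose finitely many disjoint closed arcs which cover $\Gamma$ up to length $\theta$. Each is either a segment in $\Om$ near which only two of the $E_l$ are present, or an arc of $\pa\Om$ near which only one is present.

Along a segment separating $E_k$ from $E_l$, take the map of Lemma \ref{cellrec} for the values $q_k^\e,q_l^\e$. Extend it by these constants, rescale it by $\e$, and use it in a rectangle of height $C\e$ around the segment. The limiting energy per unit length is at most $\sigma(q_k,q_l,\nu)+\theta$.

At a point $x_0\in\pa\Om$ near which only $E_l$ is present, apply Lemma \ref{cellrec} to $g(x_0)$, $q_l^\e$ and the inner normal $\nu(x_0)$. Transfer the rescaled map to a strip along $\pa\Om$, using arclength and distance as coordinates. Place it on top of a layer of height $\theta\e$ in which we interpolate linearly from $g(x)$ to $g(x_0)$. By \eqref{two}, the integrals of $\|\nabla u_\e\|^2+V_\e(u_\e)$ over a period are bounded. Hence, on a sufficiently short arc around $x_0$, the change of coordinates alters the energy per unit length by at most $\theta$. Shorten the arc further so that $\|g(x)-g(x_0)\|+|\nu(x)-\nu(x_0)|\le\theta$. The limiting energy per unit length is then at most $\sigma(g(x),q_l,\nu(x))+C\theta$. By compactness, the boundary arcs above can be chosen inside finitely many arcs of this kind.

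Within distance $\e$ of the ends of each arc, interpolate linearly between the new map and $Q_\e^0$. This preserves the boundary values. By \eqref{semi} and \eqref{two}, it costs $O(\e)$.

The resulting maps $Q_\e\in\mathcal A_g$ converge to $Q$ in $L^1$. The part of the $2\e$--neighborhood of $\Gamma$ in which $Q_\e^0$ is retained has area at most $C\theta\e+o(\e)$. The constant regions contribute at most $\sum_lU(q_l)|E_l|$ in the limit. Therefore $\limsup F_\e(Q_\e)\le F_0(Q)+C\theta$, and a diagonal argument proves (3).
\end{proof}

\begin{proof}[Proof of (4)]
By Lemma \ref{oneD}, the minimizers of $V_\e$ have a limit point in $P$, where $U=0$. So $F_0\not\equiv\infty$, and (3) gives $\limsup\inf F_\e\le\inf F_0<\infty$.

Let $Q_\e$ be minimizers, or almost minimizers, of $F_\e$. Let $\{A_i\}$ be given by (1), and let $p_i$ minimize $U$ on the compact set $P_i$. The proof of \eqref{line} did not use the convergence of $Q_\e$. In Step 3 of that proof, the compactness of $P_i$ gives $\liminf D_\e/\e\ge U(p_i)$ a.e.\ on $A_i$. Hence $\liminf F_\e(Q_\e)\ge F_0(\sum p_i\mathbf 1_{A_i})$, and (4) follows.
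\end{proof}

\section{Modulated States for Unequal Elastic Constants}\label{mod}

In this section $f_e=|\nabla Q|^2+L_2|\dv Q|^2$, where the gradient and divergence are three--dimensional. We assume $c_2<0$ and $c_3\ne0$, so that
\[
Z=\{s_\star(n\otimes n-\I/3):n\in\mathbb S^2\},\qquad s_\star\ne0 .
\]
Let $\alpha,\gamma>0$, let $\beta$ lie strictly between $-s_\star/3$ and $2s_\star/3$, and let $g$ take values in $\M$.

\begin{theorem}\label{t2}
Let $L_2=\ell^4$ with $\ell$ sufficiently large. Suppose that $\rho_\e\ge2\ell^3$ and $\mu_\e\rho_\e\ge\ell^2$. Then $\inf F_\e\le-c/h$ for small $\e$, with $c>0$. If also $\rho<\infty$, then $\liminf\e F_\e(Q_\e)\ge0$ for every sequence $Q_\e$ that converges in $L^1$.
\end{theorem}

Multiplying $f$ by $k>0$ is equivalent, up to a constant factor in the energy, to replacing $(\e,\rho_\e,\mu_\e)$ by $(\e/\sqrt k,\sqrt k\rho_\e,\mu_\e/k)$. So the hypotheses can be met for any prescribed $\rho>0$, and Theorem \ref{t2vague} follows.

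\begin{proof}
We use the variables $y=x_1/\e$ and $t=\rho_\e z$. In Steps 1 and 2, the constants do not depend on $\ell$ or $\e$.

\emph{Step 1. Uniform states cost at least $c\ell^2$.} The number $\rho_\e m_\e$ is the minimum of
\[
\int_0^{\rho_\e}\big(|u_t|^2+\ell^4|u_t\z|^2+f(u)\big)\,dt+\mu_\e\rho_\e\big(f_s(u(0))+f_s(u(\rho_\e))\big).
\]
Put $w=|u\z-\beta\z|$. Since $\beta$ is not an eigenvalue of any element of $Z$, there is $d>0$ such that $f(u)\ge c$ wherever $w\le2d$. There are three cases.
\begin{itemize}
\item If $w(0)\ge d$, the anchoring costs at least $c\mu_\e\rho_\e$.
\item If $w\le2d$ everywhere, the bulk term costs at least $c\rho_\e$.
\item Otherwise $w$ crosses $[d,2d]$, which costs at least $c\ell^2$ by Young's inequality.
\end{itemize}
Hence $\rho_\e m_\e\ge c\ell^2$.

\emph{Step 2. A modulated state costs at most $C\ell$.} Choose a smooth, odd, $1$--periodic function $\vartheta_0$ for which $s_\star(\cos^2\vartheta_0-1/3)$ has mean $\beta$. This is possible by the assumption on $\beta$. Let $\omega$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
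\[
Q^0=s_\star(n\otimes n-\I/3),\qquad n=(0,\sin\vartheta,\cos\vartheta),\qquad\vartheta=\omega(t/\ell^3)\,\vartheta_0(y/\ell).
\]
Then $f(Q^0)=0$ and $|\nabla Q^0|\le C/\ell$. The first column of $Q^0$ is constant, so $|\dv Q^0|=|\pa_tQ^0\z|\le C/\ell^3$. For $t\ge\ell^3$, $Q^0$ is constant.

We now correct the values at $t=0$ without changing the divergence, using stream functions of Airy type. Put $(\xi,\tau)=(y,t)/\ell$. At $t=0$, the functions $Q^0_{33}-\beta$ and $Q^0_{23}$ of $\xi$ have mean zero. So they equal $\Phi_0''$ and $\Psi_0'$ for some periodic $\Phi_0,\Psi_0$. Let $\Phi=\omega(\tau)\Phi_0(\xi)$ and $\Psi=\omega(\tau)\Psi_0(\xi)$, and set
\[
Q^1=\begin{pmatrix}\Phi_{\tau\tau}&-\Psi_\tau&-\Phi_{\xi\tau}\\-\Psi_\tau&-\Phi_{\tau\tau}-\Phi_{\xi\xi}&\Psi_\xi\\-\Phi_{\xi\tau}&\Psi_\xi&\Phi_{\xi\xi}\end{pmatrix}.
\]
This field is symmetric, traceless and divergence free. It vanishes for $t\ge\ell$, and it satisfies $|Q^1|\le C$ and $|\nabla Q^1|\le C/\ell$.

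The map $\hat Q=Q^0-Q^1$ lies in $\M$ at $t=0$, so it has no anchoring energy. Its mean energy per unit area is at most
\[
C\ell^3(\ell^{-2}+\ell^4\ell^{-6})+C\ell\le C\ell .
\]
Extend $\hat Q$ from $0<t<\rho_\e/2$ to the whole thickness by reflecting in the midplane and conjugating by $\operatorname{diag}(1,1,-1)$. This doubles the energy. The extension is continuous because $\hat Q=s_\star(\z\otimes\z-\I/3)$ on the midplane.

\emph{Step 3. Conclusion.} Fix $\ell$ so large that the mean of $\mathcal E_\e(\hat Q)$ over a period, which is at most $(C\ell-c\ell^2)/\rho_\e$, is below $-1/\rho_\e$. Interpolate linearly between $\hat Q$ and $g$ in a collar of width $\e$. The anchoring energy stays zero because $\M$ is affine. The collar and the incomplete periods contribute $O(1)$. Therefore
\[
\inf F_\e\le-\frac{|\Om|}{\e\rho_\e}+C=-\frac{|\Om|}h+C .
\]

Finally, let $\rho<\infty$, $Q_\e\to Q$ in $L^1$, and $\e F_\e(Q_\e)\le C$. Then $Q_\e$ is bounded in $L^4$, so it converges in $L^2$. Moreover, $(\e\nabla_xQ_\e,\pa_zQ_\e/\rho_\e)$ converges weakly in $L^2$ to $(0,\pa_zQ/\rho)$. It follows that the traces at $z=0$ and $z=1$ converge in $L^2(\Om)$. By weak lower semicontinuity and Lemma \ref{oneD}(i),
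\[
\liminf\e F_\e(Q_\e)\ge\int_\Om V(Q(x))\,dx\ge0 .\qedhere
\]
\end{proof}

\section{Appendix}

We compute the volume term in the range that contains the scaling of \cite{N}. Gradients are taken in $\s$.

\begin{lemma}
Let the elastic constants be equal, let $\mu_\e=\mu<\infty$, and let $h^2/\e^3\to\tau\in[0,\infty)$. Then $U=\infty$ outside $P$, and
\[
U(q)=\frac{\tau\mu^2}{12}\Big(\max_P|Df_s|^2-|Df_s(q)|^2\Big)\qquad\text{for }q\in P .
\]
Moreover, $(m-m_\e)/\e\to\frac{\tau\mu^2}{12}\max_P|Df_s|^2$.
\end{lemma}

\begin{proof}
Profiles with bounded $V_\e$ are uniformly bounded. Write such a profile as $u=q+\rho_\e^2w$, with $q\in\s$ and $\int_0^1w=0$. Then $w(0)+w(1)=\int_0^1(2z-1)w'$. By Taylor's formula and Poincar\'e's inequality,
\[
V_\e(u)+m_\e-m=V(q)+\rho_\e^2\int_0^1\Big((1+O(\rho_\e^2))|w'|^2+\mu(2z-1)Df_s(q)\cdot w'\Big)dz .
\]
The integral is at least $-\mu^2|Df_s(q)|^2/12+o(1)$. This value is attained for $w'=-\frac\mu2(2z-1)Df_s(q)$. Minimizing in $q$ gives
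\[
m_\e=m-\frac{\rho_\e^2\mu^2}{12}\max_P|Df_s|^2+o(\rho_\e^2).
\]
Since $\rho_\e^2/\e\to\tau$, division by $\e$ gives both the lower bound and a recovery sequence for $U$.
\end{proof}

For $h=\e^2$ we have $\tau=0$. Then $U=0$ on $P$, and subtracting $m$ in place of $m_\e$ changes $F_\e$ by $o(1)$. Thus \cite[Theorem 1.1]{N} is a special case of Theorem \ref{t1}.

\begin{thebibliography}{99}
\bibitem{Am} L. Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 17 (1990), pp. 439--478.
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Ba} S. Baldo, \emph{Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 7 (1990), pp. 67--90.
\bibitem{BF} A. C. Barroso and I. Fonseca, \emph{Anisotropic singular perturbations---the vectorial case}, Proc. Roy. Soc. Edinburgh Sect. A, 124 (1994), pp. 527--571.
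\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES, 67 (1988), pp. 5--42.
\bibitem{Ch} A. Chakrabortty, \emph{Multiscale analysis of a Landau--de Gennes model for nematic thin-film composites}, arXiv:2608.12539.
\bibitem{CG} R. Cristoferi and G. Gravina, \emph{Sharp interface limit of a multi-phase transitions model under nonisothermal conditions}, arXiv:2001.06852.
\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{FM} I. Fonseca and S. M\"uller, \emph{Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$}, Arch. Rational Mech. Anal., 123 (1993), pp. 1--49.
\bibitem{FP} I. Fonseca and C. Popovici, \emph{Coupled singular perturbations for phase transitions}, Asymptot. Anal., 44 (2005), pp. 299--325.
\bibitem{GM} B. Galv\~ao-Sousa and V. Millot, \emph{A two-gradient approach for phase transitions in thin films}, arXiv:1008.3095.
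\bibitem{GMS1} D. Golovaty, J. A. Montero, and P. Sternberg, \emph{Dimension reduction for the Landau--de Gennes model in planar nematic thin films}, J. Nonlinear Sci., 25 (2015), pp. 1431--1451.
\bibitem{GMS2} D. Golovaty, J. A. Montero, and P. Sternberg, \emph{Dimension reduction for the Landau--de Gennes model on curved nematic thin films}, arXiv:1611.03011.
\bibitem{LPW} F. Lin, X.-B. Pan, and C. Wang, \emph{Phase transition for potentials of high-dimensional wells}, Comm. Pure Appl. Math., 65 (2012), pp. 833--888.
\bibitem{LWZ} F. Lin, W. Wang, and Z. Zhang, \emph{Asymptotic limit for the isotropic-nematic problem with anisotropic elasticity}, arXiv:2608.20701.
\bibitem{Lu} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J., 37 (1988), pp. 349--367.
\bibitem{MS} A. Monteil and F. Santambrogio, \emph{Metric methods for heteroclinic connections in infinite-dimensional spaces}, Indiana Univ. Math. J., 69 (2020).
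\bibitem{N} M. R. Novack, \emph{Dimension reduction for the Landau--de Gennes model: the vanishing nematic correlation length limit}, arXiv:1801.04477.
\bibitem{ORS} N. C. Owen, J. Rubinstein, and P. Sternberg, \emph{Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition}, Proc. Roy. Soc. London Ser. A, 429 (1990), pp. 505--532.
\end{thebibliography}
\end{document}
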